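# A short proof of the hiatus asymptotics for a δ-interaction on a curve in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kondej found that cutting a gap of length $2\epsilon$ out of a curve in $\mathbb R^3$ carrying a δ-interaction shifts the eigenvalues by a multiple of $\epsilon\ln\epsilon$. We give a short proof under the same hypotheses, for arcs and loops and for eigenvalues of any multiplicity. One algebraic identity shows that, to leading order, the gap is a rank-one perturbation of the resolvent. The proof also corrects the coefficients in the original statement.

## 1. Setting and results

### The model

We use the model of [EK08]. Let $I=(0,L)$, and let $\gamma:[0,L]\to\mathbb R^3$ be a $C^1$ arc or loop without self-intersections, parametrized by arc length. Put $r(s,t)=|\gamma(s)-\gamma(t)|$. Assume that for some $c>0$ and $\mu>1$,

$$r(s,t)\ge |s-t|\,(1-c|s-t|^\mu)\qquad\text{whenever } c|s-t|^\mu<1. \tag{a}$$

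For a loop, (a) is assumed for every choice of starting point. Fix a coupling constant $\alpha\in\mathbb R$ and a point $s_0\in I$. The hiatus is $J=[s_0-\epsilon,s_0+\epsilon]$.

Functions on subsets of $\mathbb R$ are extended by zero. Unlabelled norms are $L^2$ norms, and inner products are antilinear in the first argument.

For $\kappa>0$ and $x$ in $\mathbb R$ or $\mathbb R^3$, let $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$. Define $T_\kappa:L^2(\mathbb R^3)\to L^2(I)$ by $T_\kappa u=(G_\kappa*u)\circ\gamma$. Since $G_\kappa\in L^2(\mathbb R^3)$, this operator is Hilbert–Schmidt and $\|T_\kappa u\|_\infty\le C\|u\|$.

For $\Omega=I$ or $\Omega=I\setminus J$, let $Q^\Omega_\kappa$ be the closure in $L^2(\Omega)$ of

$$(Q^\Omega_\kappa f)(s)=\lim_{\delta\to0}\Big[\int_{|t-s|>\delta}G_\kappa(r(s,t))f(t)\,dt+\frac{\ln 2\delta}{2\pi}f(s)\Big],\qquad f\in W^{1,2}(\Omega). \tag{1}$$

This is the defining formula of [EK08, §3.1] written as a finite part; see §6. Its self-adjointness is proved in Lemma 1. The Hamiltonian $H_\Omega$ is defined by Krein's formula

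$$(H_\Omega+\kappa^2)^{-1}=(-\Delta+\kappa^2)^{-1}+T_\kappa^*(\alpha-Q^\Omega_\kappa)^{-1}1_\Omega T_\kappa . \tag{2}$$

Whenever $\alpha-Q^\Omega_\kappa$ is boundedly invertible, the right side is the resolvent of a self-adjoint operator that does not depend on $\kappa$ [Po].

Write $H=H_I$ and $H_\epsilon=H_{I\setminus J}$. Let $\lambda_j$ and $\lambda_j(\epsilon)$ be their negative eigenvalues, in increasing order and repeated according to multiplicity.

### Results

**Theorem A** (the theorem of Exner and Kondej, with corrected coefficients). *Let $\lambda=-\kappa_0^2=\lambda_m=\dots=\lambda_n$, with $\kappa_0>0$, be an eigenvalue of $H$ of multiplicity $n-m+1$. Let $\phi_m,\dots,\phi_n$ be any basis of $\ker(\alpha-Q^I_{\kappa_0})$. These functions are continuous in $I$. Put*

$$V_{ij}=\overline{\phi_i(s_0)}\,\phi_j(s_0),\qquad M_{ij}=\iint_{I\times I}e^{-\kappa_0r(s,t)}\,\overline{\phi_i(s)}\,\phi_j(t)\,ds\,dt .$$

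*Then, as $\epsilon\to0$,*

$$\lambda_j(\epsilon)=\lambda-\sigma_j\,\epsilon\ln\epsilon+o(\epsilon\ln\epsilon),\qquad m\le j\le n,$$

*where $\sigma_m\le\dots\le\sigma_n$ are the eigenvalues of $8\kappa_0M^{-1}V$. In particular, $\sigma_j=0$ for $j<n$.*

We deduce it from a stronger statement.

**Theorem B.** *For every sufficiently large $\kappa$ there is $w\in L^2(\mathbb R^3)$ such that, in operator norm,*

$$(H_\epsilon+\kappa^2)^{-1}=(H+\kappa^2)^{-1}+\frac{\epsilon\ln\epsilon}{\pi}\,(w,\cdot)\,w+o(\epsilon\ln\epsilon).$$

*The vector $w$ is determined by $(w,u)=\big((\alpha-Q^I_\kappa)^{-1}T_\kappa u\big)(s_0)$.*

### Previous work and what is new

The expansion is due to Exner and Kondej [EK08, Theorems 6.5 and 6.6]. It followed the codimension-one result of Exner and Yoshitomi [EY]. I know of no proof other than the original one, which has the following steps:

- $W^{1,2}$ regularity of the $\phi_i$, by comparison with a circle, with a separate argument for arcs;
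- an expansion of the quadratic form of $Q$, and a convergence lemma for its eigenvalues;
- two estimates for Riesz projections of unbounded operators depending on both $\epsilon$ and the energy;
- the implicit function theorem.

Multiple eigenvalues are only sketched there.

The present proof works at one fixed energy below the spectrum. It needs only continuity at $s_0$, and it replaces the last three steps by the identity (8), one elementary integral, and first-order perturbation theory for bounded operators. All curves and multiplicities are treated together. Theorem B and the corrected coefficients are also new; §6 explains the corrections.

No lemma of [EK08] is used. Besides basic operator theory, including the min–max principle, we use two classical facts.

- **Hilbert's inequality** [HLP, Theorem 316]. The kernel $1/(x+y)$ defines a bounded operator on $L^2(0,\infty)$. Hence the kernel $1/|s-t|$ is bounded between the $L^2$ spaces of two disjoint intervals.
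- **First-order perturbation theory** [Ka, Chapters II and VII]. Let $R,W$ be bounded and self-adjoint, and let $\nu$ be an isolated eigenvalue of $R$ of finite multiplicity. The eigenvalues of $R-\theta W$ near $\nu$ are $\nu-\theta\tau_j+O(\theta^2)$, where the $\tau_j$ are the eigenvalues of the compression of $W$ to $\ker(R-\nu)$.

Several ideas have known sources. The splitting into a straight-line part and a bounded part is from [EK02], and finite parts like (1) are used in [BFKLR]. The kernel $k$ in Lemma 2 is a resolvent density of the variance-gamma process; compare [SSV]. Identity (8) is a Schur complement computation, in the spirit of the $u$-capacities used for small Dirichlet holes [AFHL]. For such holes too, only the top branch of a multiple eigenvalue moves at leading order [Fl, FRS].

## 2. The operator $Q$

We drop the index $\kappa$ from $G$ and $T$, and put $A_\Omega=\alpha-Q_\kappa^\Omega$. Let $K$ be the integral operator with kernel

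$$K(s,t)=G(r(s,t))-G(s-t)\quad\text{on } I\times I,\qquad K(s,t)=0\quad\text{elsewhere}.$$

Then (1) says that $A_\Omega f=1_\Omega(\Lambda-K)f$ for $f\in W^{1,2}(\Omega)$, where

$$(\Lambda f)(s)=\beta f(s)+\int_{\mathbb R}\big(f(s)-f(t)\big)G(s-t)\,dt \tag{3}$$

and, with $\gamma_E$ denoting Euler's constant,

$$\beta=\alpha-\lim_{\delta\to0}\Big(2\int_\delta^\infty G(x)\,dx+\frac{\ln2\delta}{2\pi}\Big)=\alpha+\frac{\ln(\kappa/2)+\gamma_E}{2\pi}.$$

**The operator $\Lambda$ is a Fourier multiplier.** Its symbol is

$$\beta+\int_{\mathbb R}(1-\cos\xi x)\,G(x)\,dx=\beta+\frac1{4\pi}\ln\Big(1+\frac{\xi^2}{\kappa^2}\Big), \tag{4}$$

as one checks by differentiating in $\xi$. We regard $\Lambda$ as the self-adjoint operator in $L^2(\mathbb R)$ with this symbol. If $f$ is piecewise $W^{1,2}$ with finitely many jumps, then $\|f-f(\cdot-x)\|=O(|x|^{1/2})$. So the integral in (3) converges in $L^2$, the function $f$ lies in $D(\Lambda)$, and (3) holds for it.

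**The operator $K$ is bounded uniformly in $\kappa$.** Let $d=|s-t|$ for an arc, and $d=\min(|s-t|,L-|s-t|)$ for a loop. Then $1/r\le1/d+C$, by (a) for small $d$ and by compactness otherwise. Also $r\le|s-t|$, and both $G(x)$ and $1/(4\pi x)-G(x)$ decrease for $x>0$. Therefore, on $I\times I$,

$$0\le K(s,t)\le\frac1{4\pi}\Big(\frac1{r(s,t)}-\frac1{|s-t|}\Big)\le\frac{C}{L-|s-t|}, \tag{5}$$

with $C$ independent of $\kappa$. For $s<t$ the last denominator is $s+(L-t)$, so Hilbert's inequality bounds $\|K\|$.

From now on, fix $\kappa$ so large that $\beta\ge\|K\|+1$. Write $A=A_I$.

**Lemma 1.** *The operator $A_\Omega$ is self-adjoint on $1_\Omega D(\Lambda)\subset D(\Lambda)$, acts as $1_\Omega(\Lambda-K)$, and satisfies $A_\Omega\ge1$. If $\Omega=I\setminus J$ and $f\in D(A)$, then*

$$A_\Omega(1_\Omega f)=1_\Omega Af+h,\qquad h(s)=1_\Omega(s)\int_JG(r(s,t))f(t)\,dt. \tag{6}$$

*Proof.* The space $\mathcal D=W^{1,2}(\Omega)\oplus W^{1,2}(\mathbb R\setminus\overline\Omega)$ lies between $W^{1,2}(\mathbb R)$ and $D(\Lambda)$, so it is a core for $\Lambda-K$. On $\mathcal D$, write $\Lambda-K$ as a $2\times2$ block operator. The off-diagonal blocks have kernel $-G(s-t)-K(s,t)$, so they are bounded by Hilbert's inequality.

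Removing these blocks leaves an operator that is still self-adjoint on $D(\Lambda)$ with core $\mathcal D$. It is the direct sum of the closures of the two diagonal blocks, and the first of these closures is $A_\Omega$. Since $\Lambda-K\ge1$, this proves the first sentence.

The block decomposition now holds on all of $D(\Lambda)$. Its first row, applied to $f\in D(A)$, is (6). ∎

## 3. Continuity at $s_0$

**Lemma 2.** *Let $\|u\|\le1$ and $f=A^{-1}Tu$. Then $f$ is continuous near $s_0$, and for small $\rho$,*

$$\|f\|+|f(s_0)|\le C,\qquad |f(s)-f(s_0)|\le\omega(\rho)\quad\text{for }|s-s_0|\le\rho. \tag{7}$$

*Here $C$ and $\omega$ do not depend on $u$, and $\omega(\rho)\to0$ as $\rho\to0$.*

*Proof.* The reciprocal of the symbol (4) is

$$4\pi\int_0^\infty e^{-4\pi\beta p}\,(1+i\xi/\kappa)^{-p}(1-i\xi/\kappa)^{-p}\,dp .$$

The last two factors are the Fourier transforms of the probability density $1_{x>0}\,\kappa^px^{p-1}e^{-\kappa x}/\Gamma(p)$ and of its reflection. Hence $\Lambda^{-1}$ is convolution with a function $k\in L^1(\mathbb R)$.

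Since $A\ge1$, we have $\|f\|\le C$. Choose $\eta\in C_c^\infty(I)$ equal to $1$ near $s_0$. By (3), the commutator $[\Lambda,\eta]$ has kernel $(\eta(s)-\eta(t))G(s-t)=O(e^{-\kappa|s-t|})$. It is therefore bounded from $L^2$ to $L^2\cap L^\infty$. By closure, $\eta$ preserves $D(\Lambda)$, and

$$F:=\Lambda(\eta f)=\eta\,Tu+\eta Kf+[\Lambda,\eta]f .$$

The kernel $\eta(s)K(s,t)$ is bounded by (5), so $\|F\|_\infty\le C$. As $\eta f=k*F$, the lemma follows with $\omega(\rho)=C\sup_{|x|\le\rho}\|k(\cdot+x)-k\|_{L^1}$. ∎

## 4. Proof of Theorem B

Put

$$\Omega=I\setminus J,\qquad R=(H+\kappa^2)^{-1},\qquad R_\epsilon=(H_\epsilon+\kappa^2)^{-1},\qquad\theta=\frac{\epsilon|\ln\epsilon|}{\pi}.$$

Let $\|u\|\le1$, $g=Tu$ and $f=A^{-1}g$. All estimates below are uniform in $u$.

**The identity.** By (6), $A_\Omega^{-1}1_\Omega g=1_\Omega f-A_\Omega^{-1}h$. Using this twice gives

$$(g,A_\Omega^{-1}1_\Omega g)=(g,1_\Omega f)-(A_\Omega^{-1}1_\Omega g,h)=(g,1_\Omega f)-(f,h)+(A_\Omega^{-1}h,h).$$

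By (2), subtracting this from $(g,f)$ yields

$$\boxed{\;(u,(R-R_\epsilon)u)=(f,h)+(g,1_Jf)-(A_\Omega^{-1}h,h).\;} \tag{8}$$

**The integral.** By (5), $G(r(s,t))=1/(4\pi|s-t|)+O(1)$ for $s\in I$ and $t\in J$. Hence, for $s\in\Omega$,

$$h_0(s):=\int_JG(r(s,t))\,dt=\frac1{4\pi}\,\ell\Big(\frac{|s-s_0|}{\epsilon}\Big)+O(\epsilon),\qquad \ell(x)=\ln\frac{x+1}{x-1}.$$

We have $\ell\in L^2(1,\infty)$, so $\|h_0\|^2=O(\epsilon)$. We also have $\ell(x)=2/x+O(x^{-3})$ at infinity. So, for a fixed small $\rho>0$, we get $h_0(s)=O_\rho(\epsilon)$ when $|s-s_0|\ge\rho$, while

$$\int_{\epsilon<|s-s_0|<\rho}h_0(s)\,ds=\frac{\epsilon}{2\pi}\int_1^{\rho/\epsilon}\ell(x)\,dx+O(\epsilon)=\theta+O_\rho(\epsilon). \tag{9}$$

**Conclusion.** Since $G>0$, (7) gives $h=\big(f(s_0)+O(\omega(\rho))\big)h_0$ for $\epsilon<\rho$. The last term of (8) is $O(\epsilon)$, because $A_\Omega\ge1$ and $\|h\|^2=O(\epsilon)$. The middle term is $O(\epsilon)$, because $f$ and $g$ are bounded on $J$.

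In the first term, the region $|s-s_0|\ge\rho$ contributes $O_\rho(\epsilon)$. On the remaining region we use (7) and (9). Altogether,

$$(u,(R-R_\epsilon)u)=\theta\,\big(|f(s_0)|^2+O(\omega(\rho))\big)+O_\rho(\epsilon).$$

By (7), $u\mapsto f(s_0)$ is a bounded linear functional, so it equals $(w,u)$ for some $w$. Divide by $\theta$, let $\epsilon\to0$, and then let $\rho\to0$. This gives

$$\sup_{\|u\|\le1}\Big|\theta^{-1}(u,(R-R_\epsilon)u)-|(w,u)|^2\Big|\to0 .$$

The supremum is the norm of the self-adjoint operator $\theta^{-1}(R-R_\epsilon)-(w,\cdot)w$. ∎

## 5. Proof of Theorem A

Let $S=(-\Delta+\kappa^2)^{-1}$. By (2), $R$ and $R_\epsilon$ are nonnegative compact perturbations of $S$. Their essential spectrum is thus $[0,\kappa^{-2}]$. Their eigenvalues above it are $(\lambda_j+\kappa^2)^{-1}$ and $(\lambda_j(\epsilon)+\kappa^2)^{-1}$, respectively. Put $\nu=(\lambda+\kappa^2)^{-1}$.

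**The eigenfunctions.** We recall the Birman–Schwinger correspondence. The resolvent identity $\nu(G_{\kappa_0}-G)=G*G_{\kappa_0}$ in $\mathbb R^3$ gives

$$(\nu-S)T_{\kappa_0}^*=\nu T^*,\qquad \nu\,(Q^I_{\kappa_0}-Q^I_\kappa)=TT_{\kappa_0}^* .$$

Given $\psi$, define $\phi$ by $\nu A\phi=T\psi$. By (2), the first identity and the invertibility of $\nu-S$, we have $R\psi=\nu\psi$ exactly when $\psi=T_{\kappa_0}^*\phi$. For $\psi$ of this form, the second identity shows that $\nu A\phi=T\psi$ is equivalent to $Q^I_{\kappa_0}\phi=\alpha\phi$.

So the functions $\psi_i=T_{\kappa_0}^*\phi_i$ form a basis of $\ker(R-\nu)$, and $\nu\phi_i=A^{-1}T\psi_i$. Lemma 2 applies at every point of $I$, so $\phi_i$ is continuous. Since $G_{\kappa_0}*G_{\kappa_0}=e^{-\kappa_0|x|}/(8\pi\kappa_0)$, we obtain

$$(\psi_i,\psi_j)=\frac{M_{ij}}{8\pi\kappa_0},\qquad (w,\psi_i)=\nu\,\phi_i(s_0).$$

**The eigenvalues.** In the basis $(\psi_i)$, the compression of $W=(w,\cdot)w$ to $\ker(R-\nu)$ has the matrix $8\pi\kappa_0\nu^2M^{-1}V$. Its eigenvalues are $\pi\nu^2\sigma_j$. It is nonnegative and has rank at most one, so $\sigma_j=0$ for $j<n$.

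By Theorem B and the min–max principle, replacing $R_\epsilon$ by $R-\theta W$ changes the ordered eigenvalues by $o(\theta)$. First-order perturbation theory now gives

$$\frac1{\lambda_j(\epsilon)+\kappa^2}=\nu-\pi\nu^2\sigma_j\theta+o(\theta),\qquad m\le j\le n .$$

Taking reciprocals, $\lambda_j(\epsilon)=\lambda+\pi\sigma_j\theta+o(\theta)$. Since $\pi\theta=-\epsilon\ln\epsilon$, this is the claim. ∎

## 6. Comparison with the original statement

This section is not needed for the proofs. References to [EK08] are to the arXiv version.

**The operators are the same.** We have

$$\int_{t\in I,\ |t-s|>\delta}\frac{dt}{|t-s|}+2\ln2\delta=\ln\big(4s(L-s)\big).$$

So for $\Omega=I$, formula (1) equals

$$\frac1{4\pi}\Big(\int_I\frac{f(t)-f(s)}{|t-s|}\,dt+f(s)\ln\big(4s(L-s)\big)\Big)+\int_I\Big(G(r(s,t))-\frac1{4\pi|s-t|}\Big)f(t)\,dt,$$

which is the definition in [EK08, §3.1].

That paper also writes $Q$, with or without a hiatus, as the limit as $d\to0$ of

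$$\int_\Omega G(x_d-\gamma(t))f(t)\,dt+\frac{\ln d}{2\pi}f(s),$$

where $|x_d-\gamma(s)|=d$ and $(x_d-\gamma(s))\cdot\dot\gamma(s)=o(d)$. To see that this limit is (1), split the integral at $|t-s|=Nd$ with $N$ large. Substituting $t=s+yd$, the inner part tends to

$$\frac{f(s)}{4\pi}\int_{-N}^N\frac{dy}{\sqrt{1+y^2}}=\frac{f(s)}{2\pi}\ln2N+O(N^{-2}).$$

In the outer part, replacing $x_d$ by $\gamma(s)$ costs $O(1/N)$. What remains is the bracket in (1) with $\delta=Nd$. Now let $d\to0$ and then $N\to\infty$.

**The printed coefficients need two corrections.**

1. For a simple eigenvalue, [EK08, Theorem 6.5] has $16\kappa_0$ where Theorem A has $8\kappa_0$. The proof of Lemma 6.1 there gives the value $8\epsilon\ln2\epsilon$ to the integral
$$\int_{-\epsilon}^{\epsilon}\ln\big(4(\epsilon^2-x^2)\big)\,dx=4\epsilon\ln4\epsilon-4\epsilon .$$
The cross terms in that proof carry the same extra factor $2$; compare (9).

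2. For a multiple eigenvalue, [EK08, Theorem 6.6] uses, up to transposition, the entrywise quotient $V_{ij}/M_{ij}$ with no prefactor. It must be replaced by $8\kappa_0M^{-1}V$, whose eigenvalues do not depend on the basis. The entrywise quotient can even be undefined. For a double eigenvalue of a circle, in the basis $L^{-1/2}e^{\pm2\pi is/L}$, the off-diagonal entries of $M$ vanish and those of $V$ do not.

The hypotheses, the range of eigenvalues and the error term in Theorem A are those of the original theorem.

## References

- [AFHL] L. Abatangelo, V. Felli, L. Hillairet, C. Léna, *Spectral stability under removal of small capacity sets and applications to Aharonov–Bohm operators*, arXiv:1611.06750.
- [BFKLR] J. Behrndt, R. L. Frank, C. Kühn, V. Lotoreichik, J. Rohleder, *Spectral theory for Schrödinger operators with δ-interactions supported on curves in ℝ³*, arXiv:1601.06433.
- [EK02] P. Exner, S. Kondej, *Curvature-induced bound states for a δ interaction supported by a curve in ℝ³*, Ann. Henri Poincaré 3 (2002), 967–981.
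- [EK08] P. Exner, S. Kondej, *Hiatus perturbation for a singular Schrödinger operator with an interaction supported by a curve in ℝ³*, J. Math. Phys. 49 (2008), 032111; arXiv:0712.0313.
- [EY] P. Exner, K. Yoshitomi, *Eigenvalue asymptotics for the Schrödinger operator with a δ-interaction on a punctured surface*, Lett. Math. Phys. 65 (2003), 19–26; erratum 67 (2004), 81–82.
- [Fl] M. Flucher, *Approximation of Dirichlet eigenvalues on domains with small holes*, J. Math. Anal. Appl. 193 (1995), 169–199.
- [FRS] V. Felli, P. Roychowdhury, G. Siclari, *On the splitting of fractional Dirichlet eigenvalues in perforated domains*, arXiv:2611.29580.
- [HLP] G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
- [Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
- [Po] A. Posilicano, *A Krein-like formula for singular perturbations of self-adjoint operators and applications*, J. Funct. Anal. 183 (2001), 109–147.
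- [SSV] H. Šikić, R. Song, Z. Vondraček, *Potential theory of geometric stable processes*, Probab. Theory Related Fields 135 (2006), 547–575.
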